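# Doubly periodic Scherk surfaces of every genus from harmonic measure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Weber and Wolf proved that for every $g\ge 0$ there is an embedded doubly periodic minimal surface whose quotient has genus $g$ and four Scherk ends in two orthogonal pairs. We give a short proof that uses only classical facts about harmonic functions in the plane. The two horizontal coordinates of the surface are harmonic measures of slit domains, so the periods close automatically, and embeddedness follows from the maximum principle. Conformality is obtained by minimizing one function of the endpoints of the slits over a compact simplex.

## 1. Introduction

Let $\Lambda=2\pi\mathbb Z\times2\pi\mathbb Z\times\{0\}$.

**Theorem.** *For every integer $g\ge0$ there is a connected, properly embedded (hence complete) minimal surface $S_g\subset\mathbb R^3$, invariant under $\Lambda$, such that $S_g/\Lambda$ is orientable, has genus $g$, and has exactly four ends. The two lower ends are asymptotic to vertical half-planes $x_2=\mathrm{const}$, and the two upper ends to vertical half-planes $x_1=\mathrm{const}$. For $g\ge1$, $\Lambda$ is the group of all translations preserving $S_g$.*

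### Previous results

The genus zero surface is due to Scherk [S], and the genus one surface to Karcher (see [HKW]). Existence for all $g$ is the main theorem of Weber and Wolf [WW], and theirs is the only proof I know. The high genus examples of Connor and Weber [CW] have parallel ends. The recent paper [Ku] axiomatizes the Weber–Wolf method and takes its main analytic steps as hypotheses.

Weber and Wolf encode the period problem in a pair of flat polygons, which they compare using a height function built from extremal lengths. They prove that this function is proper by a monodromy argument, and differentiate it using Teichmüller theory. They find a zero by induction on the genus, regenerating from a noded surface. Embeddedness requires a further argument, based on an unbounded Plateau problem and Krust's theorem.

### What is new

The contribution of this paper is the proof, which uses none of those steps and no result from [WW]. We cut $[0,\infty]$ at $2g+1$ points and assign the intervals alternately to two sets $E$ and $F$. *Every* such choice gives an embedded harmonic surface with the required periods, genus and ends. It remains to make its parametrization conformal. We define a lower semicontinuous function $J$ of the cut points and deduce two facts from one application of Green's identity.

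* Inserting a short interval lowers $J$. Hence a minimizer on the closed simplex of cut points is nondegenerate.
* The partial derivatives of $J$ are, up to a constant factor, the residues of the Hopf differential. Hence a minimizer is conformal.

The proof occupies Sections 2–4. The surfaces in [WW] also have a diagonal symmetry that is not part of the statement of their theorem. The optional Section 5 obtains this symmetry too. I make no uniqueness claim.

The shape of the fundamental piece is that of Karcher and Weber–Wolf. The idea of obtaining conformality by varying the conformal type, with a strict inequality preventing loss of topology, goes back to Douglas and Courant [C]. It also underlies the equivariant eigenvalue constructions of [KKMS]. Choe, Fraser and Schoen [CFS] use one mixed boundary problem per coordinate to construct genus zero free boundary minimal surfaces in boxes. Proposition 4 below is a variational formula of Hadamard type, and Lemma 6 is a reflection argument in the style of Alexandrov.

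### Tools and notation

We use Green's identity, Schwarz reflection, Hopf's boundary point lemma, and compactness of bounded families of harmonic functions. We also use two standard facts about domains in the Riemann sphere $\widehat{\mathbb C}$ [R, §§3.6, 4.1, 4.2].

* **Dirichlet problem.** Suppose the complement of the domain is a finite union of nondegenerate arcs. Then bounded boundary data with finitely many discontinuities have a bounded harmonic extension, which attains the data at every point of continuity.
* **Maximum principle.** Suppose the complement contains an arc. Then a bounded subharmonic function whose upper limit is at most $0$ at all but finitely many boundary points is at most $0$.

Write $z=x+iy$, $\mathbb H=\{y>0\}$ and $\overline{\mathbb H}=\mathbb H\cup\mathbb R$. For harmonic $w$, put $Dw=\partial_xw-i\,\partial_yw$, a holomorphic function. At real points, derivatives are taken from the side of $\mathbb H$. A harmonic immersion $(w_1,w_2,w_3)$ with $\sum(Dw_i)^2=0$ is conformal, and therefore minimal.

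## 2. Slit domains

A *slit set* is a finite, possibly empty, union $E$ of nondegenerate closed intervals in $[0,\infty]$. Let $u_E$ be the bounded harmonic function on
$$\Omega_E=\widehat{\mathbb C}\setminus([-1,0]\cup E)$$
with boundary values $\pi$ on $[-1,0)$ and $0$ on $E\setminus\{0\}$. We extend $u_E$ to the slits by continuity. Thus $u_E/\pi$ is a harmonic measure, and $u_\emptyset\equiv\pi$. If $E\neq\emptyset$, then $0<u_E<\pi$ in $\Omega_E$.

By uniqueness, $u_E(\bar z)=u_E(z)$. This symmetry and Hopf's lemma give
$$\partial_yu_E=0\ \text{ on }\mathbb R\cap\Omega_E,\qquad \partial_yu_E>0\ \text{ on }\operatorname{int}E, \tag{1}$$
where interiors are taken in $\mathbb R$. A *tip* is a finite endpoint of a component of $[-1,0]\cup E$.

**Lemma 1.**

(a) *If $E\subset\tilde E$, then $u_E\ge u_{\tilde E}$ everywhere, and $\partial_yu_E\ge\partial_yu_{\tilde E}$ on $(-1,0)\cup\operatorname{int}E$.*

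(b) *Let $E\ne\emptyset$ and let $q$ be a tip. Let $\zeta=\sqrt{\pm(z-q)}$ be the principal root, with the sign chosen so that its cut lies along the slit. Near $q$,*
$$u_E=u_E(q)+\operatorname{Re}\big(\zeta\,h(z)\big),$$
*where $h$ is holomorphic, real on $\mathbb R$, and $h(q)\neq0$. In particular $(Du_E)^2$ has a simple pole at $q$.*

(c) *If $0\in E$, then $u_E-\arg z$ extends from $\mathbb H$ to a harmonic function near $0$ that vanishes on $\mathbb R$.*

(d) *For $i=0,\dots,g$, let $[a_i^k,b_i^k]$ be intervals in $[0,\infty]$ with $a_i^k\to a_i$ and $b_i^k\to b_i$ as $k\to\infty$. Let $E_k$ be the union of the nondegenerate $[a_i^k,b_i^k]$, and $E$ the union of the nondegenerate $[a_i,b_i]$. Let $P$ consist of $-1,0,\infty$ and all $a_i,b_i$. Then $u_{E_k}\to u_E$ in $C^1$ on compact subsets of $\overline{\mathbb H}\setminus P$.*

*Proof.* (a) The maximum principle in $\Omega_{\tilde E}$ gives $u_E-u_{\tilde E}\ge0$. This difference vanishes on $(-1,0)\cup\operatorname{int}E$, so its upward derivative there is nonnegative.

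(b) As a function of $\zeta$, $u_E-u_E(q)$ is harmonic and of one strict sign in a half-disk, and vanishes on the imaginary axis. Its odd reflection is harmonic in a disk and is even under $\zeta\mapsto\bar\zeta$. It therefore equals $\operatorname{Re}\sum_{n\ge0}c_n\zeta^{2n+1}$ with real $c_n$. Hopf's lemma gives $c_0\ne0$.

(c) The difference is bounded and vanishes on the real axis on both sides of $0$. Reflect it and remove the isolated singularity.

(d) Near a real point outside $P$, all $u_{E_k}$ with $k$ large satisfy the same boundary condition as $u_E$, namely $u=0$, $u=\pi$ or $\partial_yu=0$. By reflection and compactness, every subsequence has a further subsequence converging in the stated sense. The limit, extended evenly to the lower half-plane, is bounded and harmonic in $\Omega_E\setminus P$. It has the boundary values of $u_E$ outside $P$, so it equals $u_E$ by the maximum principle. ∎

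Put $u_*=u_{[0,\infty]}$ and define
$$T(E)=\pi\int_{-1}^0\partial_y(u_E-u_*)\,dx\ \in[0,\infty].$$
The integrand is nonnegative by Lemma 1(a). Informally, $T(E)$ is the amount by which the Dirichlet energy of $u_E$ in $\mathbb H$ falls short of that of $u_*$.

**Lemma 2.** *$T(E)$ is finite if and only if $0\in E$. If $E$ and $\tilde E$ both contain $0$ and neither contains $\infty$, then, with $u=u_E$ and $\tilde u=u_{\tilde E}$,*
$$T(\tilde E)-T(E)=\int_{E\setminus\tilde E}\tilde u\,\partial_yu\,dx-\int_{\tilde E\setminus E}u\,\partial_y\tilde u\,dx. \tag{2}$$

*Proof.* We use Lemma 1(b),(c). Near $-1$, the integrand of $T$ is $O(|x+1|^{-1/2})$. Near $0$, it is bounded if $0\in E$, and equals $|x|^{-1}+O(|x|^{-1/2})$ otherwise. This proves the first claim.

For (2), apply Green's identity to $u$ and $\tilde u$ on $\mathbb H\cap\{|z|<1/r\}$, with half-disks of radius $r$ removed around $0$ and around all tips. The arcs around the tips contribute $O(r^{1/2})$. The arc around $0$ contributes $O(r)$, because $\arg z$ has zero radial derivative. The large arc contributes $O(r)$, because both functions are harmonic at $\infty$. Hence
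$$\int_{\mathbb R}(\tilde u\,\partial_yu-u\,\partial_y\tilde u)\,dx=0.$$
The interval $(-1,0)$ contributes $T(E)-T(\tilde E)$. By (1) and the boundary values, the rest of the line contributes the right side of (2). ∎

## 3. The minimization

A *splitting* is a pair $(E,F)$ of slit sets with $E\cup F=[0,\infty]$ and $E\cap F$ finite. The points of $E\cap F$ are its *switches*. Each switch lies in $(0,\infty)$ and has $E$ on one side and $F$ on the other. With $1/F=\{1/x:x\in F\}$, put
$$u=u_E,\qquad v(z)=u_{1/F}(1/\bar z),\qquad J(E,F)=T(E)+T(1/F).$$
Thus $v$ equals $\pi$ on $(-\infty,-1]$, equals $0$ on $F\setminus\{\infty\}$, and is harmonic off these slits. Lemma 1 holds for $v$ with the roles of $0$ and $\infty$ exchanged, part (b) by the same local proof.

By Lemma 2, $J$ is finite exactly when $0\in E$ and $\infty\in F$. We call such splittings *admissible*. They have an odd number of switches.

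The inversion $z\mapsto1/\bar z$ preserves $\mathbb H$ and preserves flux elements $\partial_yw\,|dx|$. So (2) also holds for $T(1/\tilde F)-T(1/F)$, with $v,F$ in place of $u,E$ on the right. Adding the two identities gives, for any two admissible splittings,
$$\tilde J-J=\int_{\tilde E\setminus E}\big(\tilde v\,\partial_yv-u\,\partial_y\tilde u\big)\,dx+\int_{E\setminus\tilde E}\big(\tilde u\,\partial_yu-v\,\partial_y\tilde v\big)\,dx. \tag{3}$$

Fix $g\ge0$ and consider the compact simplex
$$K=\{p:\ 0\le p_0\le p_1\le\dots\le p_{2g}\le\infty\}.$$
Set $p_{-1}=0$ and $p_{2g+1}=\infty$. Assign each nondegenerate interval $[p_{j-1},p_j]$ to $E$ if $j$ is even and to $F$ if $j$ is odd. This gives a splitting with at most $2g+1$ switches. Every admissible splitting with at most $2g+1$ switches arises in this way: list its switches and repeat the last one an even number of extra times.

By Lemma 1(d) and Fatou's lemma, $J$ is lower semicontinuous on $K$. It is finite on the interior
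$$K^\circ=\{0<p_0<\dots<p_{2g}<\infty\}.$$
Therefore $J$ attains a finite minimum on $K$.

**Proposition 3 (adding a handle).** *Every minimizer of $J$ on $K$ lies in $K^\circ$.*

*Proof.* Otherwise its splitting $(E,F)$ is admissible and has at most $2g-1$ switches. Choose $[c,c+\delta]\subset\operatorname{int}F$. For $0<\varepsilon\le\delta$ put
$$E_\varepsilon=E\cup[c,c+\varepsilon],\qquad F_\varepsilon=F\setminus(c,c+\varepsilon).$$
This admissible splitting has two more switches, so it also comes from $K$. Let $u_\varepsilon,v_\varepsilon$ be its functions. Lemma 1(a) gives $v_\varepsilon\le v_\delta$ and $\partial_yu_\varepsilon\ge\partial_yu_*$ on $(c,c+\varepsilon)$. Since $u$ and $\partial_yv$ are positive there, (3) gives
$$J(E_\varepsilon,F_\varepsilon)-J(E,F)\le\int_c^{c+\varepsilon}\big(v_\delta\,\partial_yv-u\,\partial_yu_*\big)\,dx.$$
The integrand is continuous on $[c,c+\delta]$ and independent of $\varepsilon$. It is negative at $c$, because $v_\delta(c)=0$, $u(c)>0$ and $\partial_yu_*(c)>0$. So the integral is negative for small $\varepsilon$, contradicting minimality. ∎

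For $p\in K^\circ$, consider the harmonic map and its Hopf differential
$$\Psi=(u,v,\log|z|),\qquad Q=(Du)^2+(Dv)^2+z^{-2}\qquad\text{on }\mathbb H.$$
At each real point other than $-1$, $0$ and the $p_j$, each of $Du$ and $Dv$ is real or purely imaginary. Thus $Q$ is real there and extends by reflection. By Lemma 1(b), it has at most simple poles at $-1$ and the $p_j$.

As $z\to0$, Lemma 1(c) gives $zDu\to-i$, while $zDv\to0$ because $v$ is harmonic at $0$. As $z\to\infty$, the same holds with $u$ and $v$ exchanged. Consequently,
$$z^2Q\ \text{ is rational, vanishes at $0$ and $\infty$, and has at most simple poles, all in }\{-1,p_0,\dots,p_{2g}\}. \tag{4}$$

**Proposition 4 (moving a switch).** *On $K^\circ$ we have $\partial J/\partial p_j=-\pi\operatorname{Res}_{p_j}Q$.*

*Proof.* Put $s=p_j$. Both (3) and $Q$ are symmetric under exchanging $(E,u)$ with $(F,v)$, so it suffices to treat the case where $E$ lies to the left of $s$. Let $u_q,v_q,J_q$ be obtained by moving this switch to a nearby point $q$.

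Fix a small disk about $s$. In its upper half, the function $k_q(z)=\sqrt{z-q}\,Du_q(z)$ is holomorphic, real on the diameter, and bounded near $q$ by Lemma 1(b). So it extends holomorphically to the disk. As $q\to s$, Lemma 1(d) shows that $k_q\to k_s$ uniformly on the boundary circle, and hence on the disk. Put $\alpha=k_s(s)$, which is positive by Lemma 1(b). As $q,x\to s$ we obtain
$$u_q(x)=(2\alpha+o(1))\sqrt{x-q}\quad(x>q),\qquad \partial_yu_q(x)=\frac{\alpha+o(1)}{\sqrt{q-x}}\quad(x<q). \tag{5}$$
In the same way, for some $\beta>0$,
$$v_q(x)=(2\beta+o(1))\sqrt{q-x}\quad(x<q),\qquad \partial_yv_q(x)=\frac{\beta+o(1)}{\sqrt{x-q}}\quad(x>q).$$
In particular, $\operatorname{Res}_sQ=\alpha^2-\beta^2$.

Now let $q<r$ tend to $s$. Both $\sqrt{(x-q)/(r-x)}$ and its reciprocal have integral $\frac\pi2(r-q)$ over $(q,r)$. So (3) gives
$$J_r-J_q=\int_q^r\big(v_r\,\partial_yv_q-u_q\,\partial_yu_r\big)\,dx=\big(\pi(\beta^2-\alpha^2)+o(1)\big)(r-q).$$
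Taking $q=s$ or $r=s$ proves the formula. ∎

**Corollary 5.** *At any critical point of $J$ in $K^\circ$, and in particular at any minimizer on $K$, we have $Q\equiv0$.*

*Proof.* All the residues at the $p_j$ vanish. By (4), the rational function $z^2Q$ then has at least two zeros and at most one pole, counted with multiplicity. So it vanishes identically. ∎

## 4. The surface

Fix $p\in K^\circ$ with $Q\equiv0$. Then $\Psi$ is a conformal harmonic map into the column $[0,\pi]^2\times\mathbb R$. The next lemma shows that it is injective on $\overline{\mathbb H}\setminus\{0\}$.

**Lemma 6.** *For each $r>0$, the function $\theta\mapsto u(re^{i\theta})$ is strictly increasing on $[0,\pi]$.*

*Proof.* Let $0\le\theta_1<\theta_2\le\pi$ and $\theta_0=(\theta_1+\theta_2)/2$. Let $U$ be the half-plane $\{\theta_0<\arg z<\theta_0+\pi\}$, and let $\rho$ be the reflection in its boundary.

The only slit meeting $U$ is $[-1,0)$, where $u$ takes its maximum value. So $u$ is superharmonic in $U$. The only slits meeting $\rho(U)$ are those of $E$, where $u$ takes its minimum value. So $u$ is subharmonic in $\rho(U)$.

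Hence $u-u\circ\rho$ is bounded and superharmonic in $U$. It vanishes on $\partial U\setminus\{0,\infty\}$ and is positive at $-1$. By the maximum principle and its strong form, it is positive throughout $U$. Evaluate it at $re^{i\theta_2}$. ∎

We now reflect in the four walls of the column and verify the Theorem.

**Topology.** Regard $\Delta=\overline{\mathbb H}\cup\{\infty\}$ as a polygon with the $2g+2$ vertices $-1,p_0,\dots,p_{2g}$. Its sides lie alternately in
$$A=[-1,0]\cup E\qquad\text{and}\qquad B=[-\infty,-1]\cup F.$$
Take four copies of $\Delta$, indexed by $(\sigma,\tau)\in\{\pm1\}^2$. Identify $(z,\sigma,\tau)$ with $(z,-\sigma,\tau)$ for $z\in A$, and with $(z,\sigma,-\tau)$ for $z\in B$.

The result is a closed connected surface $\overline M$, oriented by giving each copy the sign $\sigma\tau$. Its Euler characteristic is
$$(2g+2)-2(2g+2)+4=2-2g,$$
so it has genus $g$. Two of its points lie over $0$ and two lie over $\infty$. Let $M$ be the complement of these four points.

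**Injectivity.** For $z\ne0,\infty$, we have $u(z)\in\{0,\pi\}$ exactly when $z\in A$, and $v(z)\in\{0,\pi\}$ exactly when $z\in B$. So the map
$$\Phi:M\to\mathbb R^3/\Lambda,\qquad\Phi(z,\sigma,\tau)=\big(\sigma u(z),\ \tau v(z),\ \log|z|\big)$$
is well defined. Since $0\le u\le\pi$, the value of $\Phi$ determines $u(z)$ and $|z|$, and hence determines $z$ by Lemma 6. It then determines $\sigma$ unless $z\in A$, and $\tau$ unless $z\in B$. Thus $\Phi$ is injective.

**Regularity.** Along an open side, the two adjacent copies of $\Delta$ form a chart, with coordinate $z$ on one and $\bar z$ on the other. One of $u,v$ is constant on that side and is continued by odd reflection about its value. The other two coordinates have zero normal derivative and are continued evenly. So $\Phi$ is harmonic and conformal away from the vertices. It is an immersion there because $d\log|z|\neq0$.

At a vertex $q$, the coordinate $\zeta=\sqrt{z-q}$ and its reflections identify the four copies with the four quadrants of a disk. By Lemma 1(b), up to exchanging the first two coordinates, on this whole disk
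$$\Phi=\Big(u(q)+\operatorname{Re}\big(\zeta h_1(q+\zeta^2)\big),\ \ v(q)+\operatorname{Im}\big(\zeta h_2(q+\zeta^2)\big),\ \ \log|q+\zeta^2|\Big).$$
Here $h_1,h_2$ are holomorphic, real on $\mathbb R$, and nonzero at $q$. So $\Phi$ is also a smooth immersion at $\zeta=0$, with horizontal tangent plane.

The height $\log|z|$ tends to $\pm\infty$ at the punctures, so $\Phi$ is proper. Hence $\Phi$ is a proper minimal embedding.

Let $S_g\subset\mathbb R^3$ be the preimage of $\Phi(M)$. It is the union of the images of the connected piece $\Psi(\overline{\mathbb H}\setminus\{0\})$ under the group generated by reflections in the walls of the column. This piece meets all four walls, so the copies in adjacent columns meet. Thus $S_g$ is connected.

**Ends.** By Lemma 1(c), at the two punctures over $0$,
$$\Phi=\big(\arg z,\ \pm v(0),\ \log|z|\big)+O(|z|),$$
where the error is harmonic near $z=0$. These two ends go down, and their lifts are asymptotic to the half-planes $x_2\equiv\pm v(0)\pmod{2\pi}$. Likewise, the two ends over $\infty$ go up, and their lifts are asymptotic to the half-planes $x_1\equiv\pm u(\infty)\pmod{2\pi}$.

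**The lattice.** The tangent plane of $S_g$ is horizontal exactly at the images of the vertices. Modulo $\Lambda$, these are $(\pi,\pi,0)$ and the points $(0,0,\log p_j)$. A translation preserving $S_g$ preserves this set, so it is horizontal. If $g\ge1$, then some $p_j\ne1$, and the points of the set at height $\log p_j$ form a single $\Lambda$-orbit. So the translation belongs to $\Lambda$.

This completes the proof of the Theorem. ∎

## 5. Complement: the diagonal symmetry

**Proposition 7.** *The surface $S_g$ can be chosen invariant under the half-turn $(x_1,x_2,x_3)\mapsto(x_2,x_1,-x_3)$.*

*Proof.* The function $J$ is invariant under the involution $(p_j)\mapsto(1/p_{2g-j})$ of $K$. On its compact fixed set $K^{\rm sym}$ we have
$$F=1/E,\qquad v(z)=u(1/\bar z),\qquad J=2T(E).$$
Thus $\Psi(1/\bar z)$ is the half-turn of $\Psi(z)$. It suffices to show that a minimizer of $J$ on $K^{\rm sym}$ is a critical point in $K^\circ$.

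Suppose the minimizer has fewer than $2g+1$ switches. The point $1$ is a switch. Say $E$ lies to its left; the other case is the same with left and right exchanged. Put $\lambda=1+\varepsilon$ and
$$\tilde E=\big(E\setminus(1/\lambda,1)\big)\cup[1,\lambda].$$
For small $\varepsilon>0$, the splitting $(\tilde E,1/\tilde E)$ has two more switches. It comes from $K^{\rm sym}$, by repeating the switch $1$ if necessary.

Let $u_q$ be as in (5) with $s=1$, and let $\tilde u=u_{\tilde E}$. By Lemma 1(a), $d=u_{1/\lambda}-\tilde u\ge0$ everywhere, and $\partial_y\tilde u\ge\partial_yu_\lambda$ on $(1,\lambda)$. So (2) gives
$$T(\tilde E)-T(E)\le\int_{1/\lambda}^1u_{1/\lambda}\,\partial_yu\,dx-\int_1^\lambda u\,\partial_yu_\lambda\,dx-\int_{1/\lambda}^1d\,\partial_yu\,dx.$$
By (5), each of the first two integrals equals $\pi\alpha^2\varepsilon+o(\varepsilon)$.

The function $d$ is harmonic in the disk $|z-1|<\varepsilon/2$ slit along its right radius. On that radius, (5) gives $d=u_{1/\lambda}\ge\alpha\sqrt\varepsilon$ for small $\varepsilon$. Compare $d$ with the harmonic measure of the radius, which is scale invariant. This gives $d\ge c\sqrt\varepsilon$ on $(1-\varepsilon/4,1)$, with $c>0$ independent of $\varepsilon$. On that interval (5) also gives $\partial_yu\ge\alpha/\sqrt\varepsilon$. So the third integral is at least $c\alpha\varepsilon/4$. Hence $T(\tilde E)<T(E)$ for small $\varepsilon$, a contradiction.

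The minimizer therefore lies in $K^\circ$. There $J$ is $C^1$, because the residues in Proposition 4 are contour integrals that depend continuously on $p$ by Lemma 1(d). Put $a_j=p_j\,\partial J/\partial p_j$ at the minimizer. Invariance of $J$ gives $a_j=-a_{2g-j}$, while minimality on $K^{\rm sym}$ gives $a_j=a_{2g-j}$. So all $a_j$ vanish, and Corollary 5 and Section 4 apply. ∎
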